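\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\e}{\epsilon}
\newcommand{\vip}{\vskip.2cm}
\newcommand{\intrd}{\int_{\rr^2}}
\newcommand{\intth}{\int_{-\pi/2}^{\pi/2}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Regularization for the 2D Boltzmann equation]
{An elementary proof of regularization for the 2D homogeneous
Boltzmann equation without cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spatially homogeneous Boltzmann equation in the plane, for hard
potentials without angular cutoff, starting from a probability measure other
than a Dirac mass. Bally and Fournier showed, by Malliavin calculus, that a
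finite amount of Sobolev regularity appears at once if the potential is hard
enough. We give a short deterministic proof, which yields more: for all hard
potentials, a weak solution with bounded moments lies in the Schwartz space at
every positive time. The proof consists of testing the equation against a
damped plane wave.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The Boltzmann equation}
The velocity distribution $f_t$ of a spatially homogeneous planar gas evolves
according to
\begin{equation}\label{be}
\partial_t f_t(v)=\intrd dw\intth d\theta\, B(|v-w|,\theta)
\big[f_t(v')f_t(w')-f_t(v)f_t(w)\big].
\end{equation}
With $R_\theta$ the rotation of angle $\theta$, the post-collisional velocities
are
$$
v'=v+A(\theta)(v-w),\qquad w'=v+w-v',\qquad A(\theta)=\tfrac12(R_\theta-I).
$$
Background can be found in Villani \cite{v}. Our purpose is to give a simple
proof of the regularization theorem of Bally-Fournier \cite{bf}.

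\subsection*{Assumptions}
Throughout, $\gamma\in(0,1)$, $\nu\in(0,1)$, and there are an even measurable
function $b$ and constants $0<c_0<C_0$ such that
\begin{equation}\tag{{\bf A}}\label{A}
B(|v-w|,\theta)=|v-w|^\gamma b(\theta),\qquad
c_0|\theta|^{-1-\nu}\le b(\theta)\le C_0|\theta|^{-1-\nu}
\quad\hbox{for } 0<|\theta|\le\pi/2 .
\end{equation}
In \cite{bf} it is also required that $\nu<1/2$ and that $b$ be smooth, with
bounds on all its derivatives.

\subsection*{Weak solutions}
Setting $z^\perp=(-z_2,z_1)$, we have
\begin{equation}\label{Az}
A(\theta)z=\frac{\cos\theta-1}{2}\,z+\frac{\sin\theta}{2}\,z^\perp,\qquad
|A(\theta)z|=|A(\theta)^*z|=|\sin(\theta/2)|\,|z|\le|\theta|\,|z|/2 .
\end{equation}
We use the same notion of solution as \cite{bf}.

\begin{defi}\label{dfws}
A weak solution to \eqref{be} is a family $(f_t)_{t\in[0,T]}$ of probability
measures on $\rr^2$ with finite second moment, such that $\int vf_t(dv)$ and
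$\int|v|^2f_t(dv)$ do not depend on $t$ and such that, for every Lipschitz
function $\psi$ and every $t\in[0,T]$,
\begin{equation}\label{wbe}
\frac{d}{dt}\intrd\psi\,df_t=Q_t(\psi):=
\intrd\intrd|v-w|^\gamma\intth[\psi(v')-\psi(v)]\,b(\theta)d\theta\,
f_t(dv)f_t(dw).
\end{equation}
\end{defi}

The integrand against $f_t(dv)f_t(dw)$ is continuous and bounded by
$C_\psi|v-w|^{1+\gamma}$. Hence $t\mapsto Q_t(\psi)$ is bounded, $t\mapsto f_t$
is weakly continuous and, since $1+\gamma<2$, $t\mapsto Q_t(\psi)$ is
continuous. So \eqref{wbe} is equivalent to its time-integrated form.

\subsection*{Sobolev spaces}
We put $\widehat f(\xi)=\intrd e^{i\xi\cdot v}f(dv)$ and, for $r\in\rr$,
$\|f\|_{H^r}^2=\intrd(1+|\xi|^2)^r|\widehat f(\xi)|^2d\xi$. The Schwartz space
is denoted by $\mathcal S(\rr^2)$.

\subsection*{Main result}

\begin{thm}\label{main}
Assume \eqref{A} with $\gamma,\nu\in(0,1)$. Let $(f_t)_{t\in[0,T]}$ be a weak
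solution to \eqref{be}. Suppose that $f_0$ is not a Dirac mass and that
\begin{equation}\label{mom}
\forall\,p\ge0,\qquad\sup_{t\in[0,T]}\intrd|v|^pf_t(dv)<\infty .
\end{equation}
Then for each $t_0\in(0,T]$, the measures $f_t$, $t\in[t_0,T]$, have densities
which form a bounded subset of $\mathcal S(\rr^2)$. In particular,
\begin{align}
&\forall\,q>0,\quad\forall\,\xi\in\rr^2,\quad
\sup_{[t_0,T]}|\widehat{f_t}(\xi)|\le C_{t_0,q}(1+|\xi|)^{-q},\label{r1}\\
&\forall\,r\in\rr,\quad\sup_{[t_0,T]}\|f_t\|_{H^r}<\infty,\label{r2}\\
&\forall\,q\in(0,2],\quad\forall\,v_0\in\rr^2,\quad\forall\,\e>0,\quad
\sup_{[t_0,T]}f_t(Ball(v_0,\e))\le C_{t_0}\e^q.\label{r3}
\end{align}
\end{thm}

To recover \cite[Theorem 1.3]{bf}, suppose that $\nu<1/2$ and
$\gamma>\nu^2/(1-2\nu)$. Let $a_{\gamma,\nu}$ be the positive root of
\begin{equation}\label{dfP}
P(x)=\nu x^2+\nu(\gamma+\nu+1)x+\nu^2-\gamma(1-2\nu),
\end{equation}
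and set
$$
q_{\gamma,\nu}=a_{\gamma,\nu}\quad\hbox{if }a_{\gamma,\nu}\le2,\qquad
q_{\gamma,\nu}=\frac{(2+\gamma)(1-2\nu)-\nu^2}{(1+\gamma+\nu)\nu+1}
\quad\hbox{if }a_{\gamma,\nu}>2.
$$

\begin{cor}[Bally-Fournier]\label{corbf}
Assume \eqref{A} with $\nu\in(0,1/2)$ and $\nu^2/(1-2\nu)<\gamma<1$. Let
$(f_t)_{t\in[0,T]}$ be a weak solution such that $f_0$ is not a Dirac mass and
$\sup_{[0,T]}\int e^{|v|^\delta}f_t(dv)<\infty$ for some
$\delta\in(\gamma\lor\nu,1)$.

(i) For each $t_0\in(0,T]$, the bound \eqref{r1} holds for
$q\in(0,q_{\gamma,\nu})$, \eqref{r2} holds for $r<q_{\gamma,\nu}-1$, and
\eqref{r3} holds for $q\in(0,q_{\gamma,\nu})\cap(0,2]$.

(ii) When $\nu<1/3$ and $\gamma>(2\nu+2\nu^2)/(1-3\nu)$, one has
$q_{\gamma,\nu}>1$, and $f_t\in L^2(\rr^2)$ for $t\in(0,T]$.

(iii) When $\nu<1/4$ and $\gamma>(6\nu+3\nu^2)/(1-4\nu)$, one has
$q_{\gamma,\nu}>2$, and the density of $f_t$ is bounded and continuous for
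$t\in(0,T]$.
\end{cor}

\begin{rk}
In \cite{bf} the estimate on balls is stated for all $q<q_{\gamma,\nu}$. In
case (iii) this includes some $q>2$, and these have to be discarded: a unit
square is covered by $O(\e^{-2})$ balls of radius $\e$, so a measure satisfying
\eqref{r3} with $q>2$ is zero. The lemma from which the estimate is deduced
there, \cite[Lemma 6.1]{bf}, only concerns exponents less than $2$. The range
in \eqref{r3} is thus the largest possible.
\end{rk}

\subsection*{Discussion about the result}
For Maxwell molecules ($\gamma=0$), the smoothing of measure initial data is
due to Graham-M\'el\'eard \cite{gm} for the Kac equation, to Fournier
\cite{f2d} in dimension $2$ and to Morimoto-Yang \cite{my} in dimension $3$.
For hard potentials one has to deal with the factor $|v-w|^\gamma$, which is
not smooth, not bounded and not bounded below.

\vip

In dimension $2$, the proof of \cite{bf} approximates a jump process with
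marginals $f_t$ and applies to the approximation the integration by parts
formula of Bally-Cl\'ement \cite{bc}. It never gives more than $H^{r}$ with
$r<2$. Bally \cite{b} combined the same estimates with an interpolation
criterion to get weighted Sobolev bounds, again of finite order and for
sufficiently hard potentials.

\vip

In dimension $3$, Alexandre-Morimoto-Ukai-Xu-Yang \cite{amuxy} proved that weak
solutions with finite entropy and bounded moments enter the Schwartz space.
Fournier \cite{f} showed by a probabilistic argument that measure solutions
acquire a little Besov regularity, and so a finite entropy.
Morimoto-Wang-Yang \cite{mwy} constructed solutions in the Schwartz space from
any non-Dirac datum of finite energy. These are the results closest to Theorem
\ref{main}, whose conclusion is therefore the expected one. The proofs in
\cite{amuxy,mwy} are $L^2$ energy arguments. They rest on coercivity estimates
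in the line of Alexandre-Desvillettes-Villani-Wennberg \cite{advw}, on
commutator estimates between the collision operator and a family of mollifiers,
and on interpolation in weighted Sobolev spaces.

\vip

The argument below is self-contained and needs none of these tools. It uses no
stochastic process and no entropy, and a single induction leads from measures
to the Schwartz space. On the other hand, \cite{amuxy,mwy} cover all
$\nu\in(0,2)$ and some soft potentials, while we take advantage of $\nu<1$ and
of the linearity of $(v,w)\mapsto v'$, which is special to the plane.

\subsection*{Discussion about the method}
We estimate $\int m(v)e^{i\xi\cdot v}f_t(dv)$ for all amplitudes $m$ varying at
scale $|\xi|^{-1/2}$. Up to a remainder, collisions multiply the wave
$e^{i\xi\cdot v}$ by $-\Lambda_t(v)$, where $\Lambda_t$ varies at the same
scale and $\re\Lambda_t\ge c|\xi|^\nu$. So we test the equation against
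$$
m(v)\exp\Big(-\int_s^t\Lambda_u(v)du\Big)e^{i\xi\cdot v}.
$$
The remainder has size $|\xi|^{\nu-\sigma}$, where
$\sigma=\min(\gamma,\nu)/2$, and the time integral of the damping factor is of
order $|\xi|^{-\nu}$. We thus gain $|\xi|^{-\sigma}$.

The point is that this gain can be repeated. Writing $|v-w|^\gamma$ as a
superposition of plane waves, the remainder becomes a superposition of
integrals against $f_s(dv)f_s(dw)$ in which the frequencies of $v$ and $w$ add
up to $\xi$. One of them has size at least $|\xi|/2$, and any decay already
proved applies to that variable. This is why the singularity of $|v-w|^\gamma$
does not limit the regularity.

\vip

Several ingredients are borrowed. The test function is the leading term of the
classical parametrix for a parabolic pseudo-differential equation, see Iwasaki
\cite{i}. The sharing of the frequency between two particles underlies
Bobylev's identity \cite{bob}, and comparing the two frequencies is the usual
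paraproduct idea, which also appears in \cite{amuxy}. The representation of
$|z|^\gamma$ is the L\'evy-Khintchine formula of a stable law. Smoothing the
collision rate at a scale depending on $\xi$, and bootstrapping on shrinking
time intervals, come from \cite{bf}. Lemma \ref{strip} below adapts the
compactness argument of \cite[Lemma 4.8]{bf} from balls to strips. That
collisions at once spread a degenerate support was exploited in \cite{my,f}.

\subsection*{Plan of the paper}
Section \ref{amp} introduces the amplitudes and the symbol $\Lambda_t$, whose
real part is bounded from below in Section \ref{low}. The induction is carried
out in Section \ref{osc}, and Section \ref{concl} derives the results stated
above. A routine extension of \eqref{wbe} is checked in the appendix.

\subsection*{Notation}
From now on, $(f_t)_{t\in[0,T]}$ is a fixed solution as in Theorem \ref{main}.
Its variance is constant, so that no $f_t$ is a Dirac mass. The positive
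constants $C$ and $c$ may vary, and may depend on $b,\gamma,\nu,T$, on the
solution and on the parameters written as subscripts. They never depend on
frequencies, angles or amplitudes. A consequence of \eqref{A} that we use
several times is
\begin{equation}\label{ang}
\intth\min(1,R|\theta|)\,b(\theta)d\theta\le CR^\nu\qquad\hbox{for all }R\ge1.
\end{equation}

\section{Amplitudes and approximation of the symbol}\label{amp}

Fix $\xi\in\rr^2$ with $|\xi|\ge1$ and put
$$
\lambda=|\xi|^{1/2},\qquad\xi_\theta=A(\theta)^*\xi,\qquad\hbox{so that}\quad
e^{i\xi\cdot v'}=e^{i\xi\cdot v}e^{i\xi_\theta\cdot(v-w)}.
$$
For a smooth complex function $m$ on $\rr^2$ or $\rr^4$, an integer $n\ge0$ and
$p\ge0$, define
$$
\|m\|_{n,p}=\max_{|\beta|\le n}\,\sup_x\,
\frac{|\partial^\beta m(x)|}{\lambda^{|\beta|}(1+|x|)^p}.
$$
We write $\|m\|_{\xi,n,p}$ when the frequency has to be displayed. All moments
being bounded, the value of $p$ will never matter.

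\begin{lem}\label{rules}
(i) $\|m\tilde m\|_{n,p+\tilde p}\le2^n\|m\|_{n,p}\|\tilde m\|_{n,\tilde p}$.

(ii) If $\Pi:\rr^4\to\rr^2$ is linear with norm at most $2$, then
$\|m\circ\Pi\|_{n,p}\le C_{n,p}\|m\|_{n,p}$.

(iii) For $|\theta|\le\pi/2$, the function $(v,w)\mapsto m(v')-m(v)$ satisfies
$$
\|m(v')-m(v)\|_{n,p+1}\le C_{n,p}\min(1,\lambda|\theta|)\,\|m\|_{n+1,p}.
$$

(iv) For $|\eta|\le\lambda$, the function $z\mapsto1-e^{i\eta\cdot z}$
satisfies $\|1-e^{i\eta\cdot z}\|_{n,1}\le2\min(1,|\eta|)$.

(v) If $\re g\ge\kappa$ on $\rr^2$, then
$\|e^{-g}\|_{n,2n}\le C_n(1+\|g\|_{n,2})^ne^{-\kappa}$.
\end{lem}

\begin{proof}
Points (i) and (ii) are the Leibniz rule and the chain rule. By \eqref{Az},
(ii) applies to $\Pi(v,w)=v-w$ and to $\Pi(v,w)=v+uA(\theta)(v-w)$ for
$u\in[0,1]$. This proves (iii) when $\lambda|\theta|\ge1$. Otherwise we write
$$
m(v')-m(v)=\int_0^1\big(A(\theta)(v-w)\big)\cdot
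\nabla m\big(v+uA(\theta)(v-w)\big)\,du .
$$
Each component of $A(\theta)(v-w)$ has norm $\|\cdot\|_{n,1}$ at most
$|\theta|$, and $\|\partial_jm\|_{n,p}\le\lambda\|m\|_{n+1,p}$, so (iii)
follows from (i) and (ii).

For (iv), we have $|1-e^{i\eta\cdot z}|\le\min(2,|\eta||z|)$, and a derivative
of order $k\ge1$ contributes at most
$(|\eta|/\lambda)^k\le|\eta|/\lambda\le\min(1,|\eta|)$. For (v),
$\partial^\beta e^{-g}$ is a linear combination of terms
$e^{-g}\,\partial^{\beta_1}g\cdots\partial^{\beta_j}g$ with $j\le|\beta|$ and
$\beta_1+\dots+\beta_j=\beta$.
\end{proof}

We next decompose the collision rate. For a suitable $c_\gamma>0$, the measure
$\mu(d\eta)=c_\gamma|\eta|^{-2-\gamma}d\eta$ on $\rr^2$ satisfies
$$
|z|^\gamma=\intrd(1-e^{i\eta\cdot z})\,\mu(d\eta).
$$
Indeed, $\int\min(1,|\eta|)\mu(d\eta)<\infty$ because $\gamma\in(0,1)$, and the
integral is a real, radial function of $z$, homogeneous of degree $\gamma$ and
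positive for $z\ne0$. We split $|z|^\gamma=\Phi(z)+\Psi(z)$, where
\begin{equation}\label{split}
\Phi(z)=\int_{|\eta|\le\lambda}(1-e^{i\eta\cdot z})\,\mu(d\eta),\qquad
\Psi(z)=\int_{|\eta|>\lambda}(1-e^{i\eta\cdot z})\,\mu(d\eta).
\end{equation}
Both functions are real and nonnegative by symmetry, and
\begin{equation}\label{tail}
\mu(\{|\eta|>\lambda\})=C\lambda^{-\gamma}.
\end{equation}
Finally we introduce
$$
\ell(z)=\int_{|\theta|\le1/\lambda}(1-e^{i\xi_\theta\cdot z})\,b(\theta)d\theta,
\qquad\Lambda_t(v)=\intrd\Phi(v-w)\,\ell(v-w)\,f_t(dw).
$$

\begin{lem}\label{upper}
The functions $\Phi$, $\ell$ and $\Lambda_t$ are smooth. For all $n\ge0$ and
$t\in[0,T]$,
$$
\|\Phi\|_{n,1}\le C,\qquad\|\ell\|_{n,1}\le C|\xi|^\nu,\qquad
\|\Lambda_t\|_{n,2}\le C_n|\xi|^\nu .
$$
\end{lem}

\begin{proof}
Integrating Lemma \ref{rules}-(iv) against $\mu$ gives the first bound. If
$|\theta|\le1/\lambda$, then $|\xi_\theta|\le|\theta||\xi|\le\lambda$, so the
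second one follows from Lemma \ref{rules}-(iv) and \eqref{ang} with $R=|\xi|$.
Hence $\|\Phi\ell\|_{n,2}\le C_n|\xi|^\nu$, and the last bound follows from
$1+|v-w|\le(1+|v|)(1+|w|)$ and \eqref{mom}.
\end{proof}

\section{Lower bound of the symbol}\label{low}

This section establishes the damping property of $\Lambda_t$.

\begin{prop}\label{lower}
For each $t_0\in(0,T]$, there are $c_{t_0}>0$ and $R_{t_0}\ge2$ such that
$$
\re\Lambda_t(v)\ge c_{t_0}|\xi|^\nu\qquad
\hbox{for all }t\in[t_0,T],\ v\in\rr^2,\ |\xi|\ge R_{t_0}.
$$
\end{prop}

We first check that $f_t$ cannot concentrate near a line.

\begin{lem}\label{strip}
For each $t_0\in(0,T]$, there is $r_0>0$ such that for all $t\in[t_0,T]$, all
unit vectors $e$ and all $x\in\rr$,
$$
f_t(\{w:\,|e\cdot w-x|\ge r_0\})\ge r_0 .
$$
\end{lem}

\begin{proof}
If not, we find $t_k\in[t_0,T]$, $|e_k|=1$ and $x_k\in\rr$ with
$\int\min(1,|e_k\cdot w-x_k|)f_{t_k}(dw)\le2/k$. The sequence $x_k$ is bounded
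because the energy is. Along a subsequence, $(t_k,e_k,x_k)$ tends to some
$(t,e,x)$ with $t\ge t_0$. By weak continuity, $f_t$ is carried by the line
$D=\{w:\,e\cdot w=x\}$.

Take $\psi(v)=|e\cdot v-x|$, which is Lipschitz, and $h(s)=\int\psi\,df_s$.
Then $h\ge0$ and $h(t)=0$. For $v,w\in D$, \eqref{Az} gives
$\psi(v')-\psi(v)=|\sin\theta||v-w|/2$. So by \eqref{wbe},
$$
h'(t)=\frac12\intth|\sin\theta|\,b(\theta)d\theta
\intrd\intrd|v-w|^{1+\gamma}f_t(dv)f_t(dw)>0,
$$
because $f_t$ is not a Dirac mass. Thus $h(s)<0$ for $s$ slightly smaller than
$t$, which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
By \eqref{Az}, $\xi_\theta\cdot z=X+Y$, where
$X=\frac12(\cos\theta-1)\,\xi\cdot z$ is even in $\theta$ and
$Y=\frac12\sin\theta\;\xi\cdot z^\perp$ is odd. Grouping $\theta$ with
$-\theta$,
$$
\re\ell(z)=2\int_0^{1/\lambda}(1-\cos X\cos Y)\,b(\theta)d\theta
\ge2\int_0^{1/\lambda}(1-|\cos Y|)\,b(\theta)d\theta\ge0 .
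$$
Suppose that $\rho:=|\xi\cdot z^\perp|\ge\lambda$. For $0<\theta\le1/\rho$, we
have $\rho\theta/4\le|Y|\le1/2$, whence $1-|\cos Y|\ge c\rho^2\theta^2$.
Therefore
\begin{equation}\label{rel}
\re\ell(z)\ge c\rho^2\int_0^{1/\rho}\theta^{1-\nu}d\theta\ge c\rho^\nu .
\end{equation}

Let $r_0$ be given by Lemma \ref{strip} and let $e=\xi^\perp/|\xi|$. Consider
$z$ such that $|e\cdot z|\ge r_0$. Then $\rho=|\xi||e\cdot z|\ge r_0|\xi|$, and
$\Phi(z)\ge r_0^\gamma-C\lambda^{-\gamma}$ by \eqref{split} and \eqref{tail}.
If $|\xi|$ exceeds some $R_{t_0}\ge2$, we get $\rho\ge\lambda$ and
$\Phi(z)\ge r_0^\gamma/2$, so that
$\Phi(z)\re\ell(z)\ge c\,r_0^{\gamma+\nu}|\xi|^\nu$ by \eqref{rel}. Since
$\Phi\re\ell\ge0$ everywhere,
$$
\re\Lambda_t(v)\ge c\,r_0^{\gamma+\nu}|\xi|^\nu\,
f_t(\{w:\,|e\cdot w-e\cdot v|\ge r_0\})\ge c\,r_0^{1+\gamma+\nu}|\xi|^\nu .
\qedhere
$$
\end{proof}

\section{An estimate for oscillatory integrals}\label{osc}

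We now prove the central estimate. Recall that $\sigma=\min(\gamma,\nu)/2$.

\begin{prop}\label{key}
The following property holds for every integer $n\ge0$.

\vip

\noindent $(H_n)$ For all $t_0\in(0,T]$, $p\ge0$, $t\in[t_0,T]$, $|\xi|\ge1$
and all smooth $m$ on $\rr^2$ with $\|m\|_{\xi,n,p}<\infty$,
$$
\Big|\intrd m(v)e^{i\xi\cdot v}f_t(dv)\Big|
\le C_{t_0,n,p}\,|\xi|^{-n\sigma}\|m\|_{\xi,n,p}.
$$
\end{prop}

In this section $z$ always stands for $v-w$. For a function $G(v,w)$, we put
$$
J_s(G)=\intrd\intrd G(v,w)\,e^{i\xi\cdot v}f_s(dv)f_s(dw).
$$
We begin by passing from one particle to two. It is essential that the bounds
below are uniform in $\eta$.

\begin{lem}\label{two}
Assume $(H_n)$. Let $t_0\in(0,T]$, $s\in[t_0,T]$, $p\ge0$, $|\xi|\ge2$ and
$\eta\in\rr^2$. For $M$ smooth on $\rr^4$ with $\|M\|_{n,p}<\infty$,
\begin{align}
|J_s(Me^{i\eta\cdot z})|&\le C_{t_0,n,p}\,|\xi|^{-n\sigma}\|M\|_{n,p},
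\label{t1}\\
|J_s(\Psi(z)Me^{i\eta\cdot z})|&\le
C_{t_0,n,p}\,\lambda^{-\gamma}|\xi|^{-n\sigma}\|M\|_{n,p},\label{t2}\\
|J_s(|z|^\gamma Me^{i\eta\cdot z})|&\le
C_{t_0,n,p}\,|\xi|^{-n\sigma}\|M\|_{n,p}.\label{t3}
\end{align}
\end{lem}

\begin{proof}
We have
$e^{i\eta\cdot z}e^{i\xi\cdot v}=e^{i(\xi+\eta)\cdot v}e^{-i\eta\cdot w}$, and
one of $|\xi+\eta|$, $|\eta|$ is at least $|\xi|/2\ge1$. In the first case, for
each fixed $w$,
$$
\|M(\cdot,w)\|_{\xi+\eta,n,p}\le2^{n/2}(1+|w|)^p\|M\|_{\xi,n,p}.
$$
We apply $(H_n)$ in the variable $v$ at frequency $\xi+\eta$, and then
integrate in $w$ using \eqref{mom}. In the second case we apply $(H_n)$ in the
variable $w$ at frequency $-\eta$, and then integrate in $v$. This proves
\eqref{t1}.

Next, \eqref{t2} follows from \eqref{t1} and \eqref{tail}, since
$$
\Psi(z)e^{i\eta\cdot z}=\int_{|\zeta|>\lambda}
\big(e^{i\eta\cdot z}-e^{i(\eta+\zeta)\cdot z}\big)\mu(d\zeta).
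$$
For \eqref{t3}, write $|z|^\gamma=\Phi(z)+\Psi(z)$. The second part is handled
by \eqref{t2}. The first one is handled by \eqref{t1}, because
$\|\Phi(z)M\|_{n,p+1}\le C_{n,p}\|M\|_{n,p}$ by Lemmas \ref{rules} and
\ref{upper}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Property $(H_0)$ is a consequence of \eqref{mom}. We assume $(H_n)$ and prove
$(H_{n+1})$. Fix $t_0$, $p$, $t\in[t_0,T]$ and $m$ with $\|m\|_{n+1,p}\le1$,
and put $t_1=t_0/2$. In this proof, constants may depend on $t_0,n,p$. We may
suppose that $|\xi|\ge R_{t_1}$, since bounded frequencies are covered by
$(H_0)$.

\vip

{\it Step 1: the test function.} For $s\in[t_1,t]$, let
$$
m_s(v)=m(v)\exp\Big(-\int_s^t\Lambda_u(v)du\Big),\qquad\hbox{so that}\quad
m_t=m,\quad\partial_sm_s=\Lambda_sm_s .
$$
Write $\tau=(t-s)|\xi|^\nu$. By Lemma \ref{upper} and Proposition \ref{lower},
the function $g=\int_s^t\Lambda_udu$ satisfies $\|g\|_{n+1,2}\le C\tau$ and
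$\re g\ge c_{t_1}\tau$. With $p'=p+2n+2$, points (i) and (v) of Lemma
\ref{rules} give
\begin{equation}\label{damp}
\|m_s\|_{n+1,p'}\le C(1+\tau)^{n+1}e^{-c_{t_1}\tau}\le Ce^{-c(t-s)|\xi|^\nu}.
\end{equation}

{\it Step 2: the equation.} By \eqref{damp} and Lemma \ref{upper}, we may use
the test function $\psi_s(v)=m_s(v)e^{i\xi\cdot v}$ in the weak formulation
(see Lemma \ref{test}). This yields
\begin{equation}\label{duh}
\intrd m(v)e^{i\xi\cdot v}f_t(dv)=
\intrd m_{t_1}(v)e^{i\xi\cdot v}f_{t_1}(dv)+\int_{t_1}^tJ_s(G_s)\,ds,
\end{equation}
where
$$
G_s=\Phi(z)\ell(z)m_s(v)+|z|^\gamma\intth
\big[m_s(v')e^{i\xi_\theta\cdot z}-m_s(v)\big]b(\theta)d\theta .
$$
The bracket equals
$[m_s(v')-m_s(v)]e^{i\xi_\theta\cdot z}-m_s(v)(1-e^{i\xi_\theta\cdot z})$. The
integral of $1-e^{i\xi_\theta\cdot z}$ over $|\theta|\le1/\lambda$ is
$\ell(z)$, and $|z|^\gamma-\Phi(z)=\Psi(z)$. Consequently,
$G_s=G_s^1-G_s^2-G_s^3$, with
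\begin{align*}
G_s^1&=\intth|z|^\gamma\,[m_s(v')-m_s(v)]\,e^{i\xi_\theta\cdot z}\,
b(\theta)d\theta,\\
G_s^2&=\int_{1/\lambda<|\theta|\le\pi/2}|z|^\gamma\,m_s(v)\,
(1-e^{i\xi_\theta\cdot z})\,b(\theta)d\theta,\\
G_s^3&=\Psi(z)\,\ell(z)\,m_s(v).
\end{align*}

{\it Step 3: the remainders.} We use Lemma \ref{two} on $[t_1,T]$, and set
$N_s=|\xi|^{-n\sigma}\|m_s\|_{n+1,p'}$. For $G^1_s$ and $G^2_s$, we exchange
$J_s$ with the integral in $\theta$, all integrals being absolutely convergent,
and apply \eqref{t3} for each $\theta$, with $\eta=\xi_\theta$ or $\eta=0$. By
Lemma \ref{rules}-(ii),(iii) and \eqref{ang},
$$
|J_s(G_s^1)|+|J_s(G_s^2)|\le CN_s\intth\min(1,\lambda|\theta|)\,b(\theta)d\theta
\le C\lambda^\nu N_s .
$$
For $G^3_s$, Lemmas \ref{rules} and \ref{upper} give
$\|\ell(z)m_s(v)\|_{n,p'+1}\le C|\xi|^\nu\|m_s\|_{n,p'}$. So by \eqref{t2} with
$\eta=0$,
$$
|J_s(G_s^3)|\le C\lambda^{-\gamma}|\xi|^\nu N_s .
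$$
As $\lambda=|\xi|^{1/2}$, both $\lambda^\nu$ and $\lambda^{-\gamma}|\xi|^\nu$
are at most $|\xi|^{\nu-\sigma}$. Recalling \eqref{damp}, we have shown that
$$
|J_s(G_s)|\le C|\xi|^{\nu-(n+1)\sigma}e^{-c(t-s)|\xi|^\nu}.
$$

{\it Step 4: integration in time.} Since $t-t_1\ge t_0/2$, the first term on
the right of \eqref{duh} is at most $Ce^{-ct_0|\xi|^\nu/2}$ in modulus, by
\eqref{damp} and \eqref{mom}. Hence
\begin{align*}
\Big|\intrd m(v)e^{i\xi\cdot v}f_t(dv)\Big|
&\le Ce^{-ct_0|\xi|^\nu/2}
+C|\xi|^{\nu-(n+1)\sigma}\int_{t_1}^te^{-c(t-s)|\xi|^\nu}ds\\
&\le C|\xi|^{-(n+1)\sigma},
\end{align*}
which is $(H_{n+1})$.
\end{proof}

\section{Conclusion}\label{concl}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{mom}, $\widehat{f_t}$ is smooth and each of its derivatives is
bounded, uniformly in $t$. For a multi-index $\beta$, the amplitude
$m(v)=(iv)^\beta$ satisfies $\|m\|_{\xi,n,|\beta|}\le C_\beta$ for all $n$ and
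all $|\xi|\ge1$. Proposition \ref{key} thus gives, for every $n$,
$$
\sup_{[t_0,T]}|\partial^\beta\widehat{f_t}(\xi)|
\le C_{t_0,n,\beta}(1+|\xi|)^{-n\sigma},\qquad\xi\in\rr^2 .
$$
So $(\widehat{f_t})_{t\in[t_0,T]}$ is bounded in $\mathcal S(\rr^2)$, and so is
$(f_t)_{t\in[t_0,T]}$ by Fourier inversion. This contains \eqref{r1} and
\eqref{r2}. Finally, for $q\in(0,2]$ and $t\in[t_0,T]$,
$$
f_t(Ball(v_0,\e))\le\min(1,\pi\e^2\|f_t\|_\infty)\le C_{t_0}\min(1,\e^2)
\le C_{t_0}\e^q .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{corbf}]
The exponential moment implies \eqref{mom}, so all the assertions about $f_t$
are contained in Theorem \ref{main}. Only the inequalities on $q_{\gamma,\nu}$
remain. Recall \eqref{dfP}. Since $P(0)<0$, a positive $x$ satisfies
$x<a_{\gamma,\nu}$ exactly when $P(x)<0$. We compute
$$
P(1)=2\nu+2\nu^2-\gamma(1-3\nu),\qquad P(2)=6\nu+3\nu^2-\gamma(1-4\nu).
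$$
Thus $a_{\gamma,\nu}>1$ in case (ii) and $a_{\gamma,\nu}>2$ in case (iii). If
$a_{\gamma,\nu}\le2$, then $q_{\gamma,\nu}=a_{\gamma,\nu}$. If
$a_{\gamma,\nu}>2$, then
$q_{\gamma,\nu}-2=-P(2)/[(1+\gamma+\nu)\nu+1]>0$. Both claims follow.
\end{proof}

\section{Appendix}

\subsection*{Time-dependent test functions}
The next lemma justifies \eqref{duh}, on taking
$\varphi_u(v)=\Lambda_u(v)m_u(v)e^{i\xi\cdot v}$.

\begin{lem}\label{test}
Let $0\le t_1\le t\le T$. For $s\in[t_1,t]$, let
$\psi_s=\psi-\int_s^t\varphi_udu$, where $(u,v)\mapsto\varphi_u(v)$ is
measurable, $\psi$ and $\varphi_u$ are $C^1$ in $v$, and
$|\psi|+|\nabla\psi|+|\varphi_u|+|\nabla\varphi_u|\le K(1+|v|)^p$ for some
$K,p\ge0$. Then
$$
\intrd\psi_t\,df_t-\intrd\psi_{t_1}\,df_{t_1}
=\int_{t_1}^t\Big[\intrd\varphi_s\,df_s+Q_s(\psi_s)\Big]ds .
$$
\end{lem}

\begin{proof}
Suppose first that $\varphi=0$. Take $\chi\in C^1_c(\rr^2)$ equal to $1$ near
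$0$, and apply the integrated form of \eqref{wbe} to the Lipschitz function
$\psi^k(v)=\psi(v)\chi(v/k)$. Uniformly in $k\ge1$,
$$
|v-w|^\gamma|\psi^k(v')-\psi^k(v)|\le C_{K,p}|\theta|(1+|v|+|w|)^{p+2},
$$
so \eqref{mom} lets us send $k$ to infinity by dominated convergence.

In general, we apply this first case to $\psi$ on $[t_1,t]$ and to $\varphi_u$
on $[t_1,u]$:
\begin{align*}
\intrd\psi_t\,df_t-\intrd\psi_{t_1}\,df_{t_1}
&=\int_{t_1}^tQ_s(\psi)\,ds+\int_{t_1}^t\intrd\varphi_u\,df_{t_1}\,du\\
&=\int_{t_1}^tQ_s(\psi)\,ds
+\int_{t_1}^t\Big[\intrd\varphi_u\,df_u-\int_{t_1}^uQ_s(\varphi_u)\,ds\Big]du .
\end{align*}
Fubini's theorem ends the proof, since
$Q_s(\psi)-\int_s^tQ_s(\varphi_u)du=Q_s(\psi_s)$.
\end{proof}

\end{document}
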